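# A short proof of the Dynnikov–Smirnov theorem on periodic Darboux $q$-chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynnikov and Smirnov showed that the Darboux $q$-chain of even period $r$ and shift $r/2$ has an $r$-parameter family of bounded solutions whose eigenfunctions are given by the Darboux scheme and are complete. We give a short, self-contained proof. The solutions come from an explicit box of initial data, and both their positivity and their boundedness follow from one sign pattern that the equations preserve. A separate final section treats arbitrary solutions and arbitrary shifts $0<s<r$.

## 1. The theorem

Let $(Tf)(n)=f(n+1)$ for $n\in\mathbb Z$. Let $A_j=a_j+b_jT$ have real, nowhere vanishing coefficients, and let $A_j^*=a_j+T^{-1}b_j$. A *Darboux $q$-chain of period $r$ and shift $s$* is a solution of

$$L_j=A_jA_j^*-\alpha_j=qA_{j-1}^*A_{j-1},\qquad L_{j+r}=T^{-s}L_jT^s,\tag{1}$$

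where $\alpha_{j+r}=\alpha_j$. We let $j$ run over $\mathbb Z$ and require

$$A_{j+r}=T^{-s}A_jT^s.\tag{2}$$

This loses nothing: given a solution of (1) for $j\ge1$, extending $A_1,\dots,A_r$ by (2) changes none of its operators $L_j$. In terms of matrix entries, the first relation in (1) reads

$$a_j(n)^2+b_j(n)^2=q\bigl(a_{j-1}(n)^2+b_{j-1}(n-1)^2\bigr)+\alpha_j,\tag{3}$$

$$b_j(n)\,a_j(n+1)=q\,a_{j-1}(n)\,b_{j-1}(n).\tag{4}$$

**Theorem 1 (Dynnikov–Smirnov).** *Let $r=2s\ge2$.*

*(i) Let $0<q<1$ and all $\alpha_j>0$. Then (1) has a family of pairwise distinct solutions whose coefficients depend real-analytically on $\theta\in\prod_{j=1}^r(0,\alpha_j)$. For each of them, every $L_j$ is bounded on $\ell^2(\mathbb Z)$. The Darboux scheme*

$$A_{j-1}\psi_{j,0}=0,\qquad \psi_{j+1,k+1}=A_j^*\psi_{j,k}$$

*gives an orthogonal basis $(\psi_{j,k})_{k\ge0}$ of $\ell^2(\mathbb Z)$ with $L_j\psi_{j,k}=\lambda_{j,k}\psi_{j,k}$, where*

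$$\lambda_{j,0}=0,\qquad \lambda_{j+1,k+1}=q(\lambda_{j,k}+\alpha_j),\qquad\lambda_{j+r,k}=\lambda_{j,k}.$$

*The eigenvalues $\lambda_{j,k}=\sum_{i=1}^kq^i\alpha_{j-i}$ are simple, lie in $[0,\|L_j\|)$, and increase to $\|L_j\|$.*

*(ii) Let $q>1$ and all $\alpha_j<0$. Then there is again an $r$-parameter family of bounded solutions. Orthogonal eigenbases and their eigenvalues are given by*

$$A_j^*\psi_{j,0}=0,\quad\psi_{j,k+1}=A_j\psi_{j+1,k},\qquad \lambda_{j,0}=-\alpha_j,\quad\lambda_{j,k+1}=q^{-1}\lambda_{j+1,k}-\alpha_j.$$

*The eigenvalues lie in $(0,\|L_j\|)$ and increase to $\|L_j\|$.*

The phrase "the spectrum is discrete and is contained in $[0,\|L_j\|)$" in [DS] refers to the eigenvalues. The spectrum as a closed set necessarily also contains their limit $\|L_j\|$.

**Previous work.** The continuous dressing chain was studied by Veselov and Shabat [VS]. Atakishiyev, Frank and Wolf [AFW] found a bounded solution of (1) with $r=2$, $s=1$, $\alpha_1=\alpha_2$. Theorem 1 was announced without proof in [DS], together with the general solution for $r=2$; see also [S2]. The full account is Smirnov's paper [S1], and I know of no later proof. I had access only to the abstracts and opening lines of [S1, S2], so I cannot give a step-by-step comparison with them.

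**What is new.** The main contribution is the proof in §§2–4.

- Existence is one induction on a sign pattern, starting from an explicit box of initial data. Boundedness follows from one inequality, $u(t+1)\le\alpha+qu(t)$. No special solution, linearization, perturbation argument or topological fixed-point theorem is needed.
- No asymptotic analysis of the nonlinear system is needed either. The decay estimates required for the ground states and for completeness are read off from the matrix entries of a trace class operator.

Section 5 is not needed for Theorem 1. It proves three statements that are not in [DS]. When $s=r/2$, *every* solution is bounded and has an eigenbasis. The full list of eigenvalues, however, does not occur for every solution when $r\ge4$. Finally, solutions with the full list exist for all shifts $0<s<r$.

Two standard ideas are used: the comparison of $AA^*$ with $A^*A$ (see [D]) and the Perron–Frobenius argument. The propagation of signs is related to the positivity of Rutishauser's differential qd algorithm (see [FP]).

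## 2. Construction of the solutions

Except in §4, we assume $0<q<1$ and $\alpha_j>0$. Let $r=2s$. We look for positive $a_j,b_j$ and put

$$a_j(n)^2=x_j(2n-j),\qquad b_j(n)^2=x_j(2n-j+1).$$

Then (2) says that $x_{j+r}=x_j$, so $x(t)=(x_j(t))_{j\in\mathbb Z/r}$ is a vector in $\mathbb R^r$. Write

$$d_j(t)=x_j(t)-qx_{j-1}(t).$$

Equations (3) and (4) become

$$d_j(t)+d_j(t+1)=\alpha_j\qquad(j+t\text{ even}),\tag{5}$$

$$x_j(t)\,x_j(t+1)=q^2x_{j-1}(t)\,x_{j-1}(t+1)\qquad(j+t\text{ odd}).\tag{6}$$

Choose any $\theta_j\in(0,\alpha_j)$, $j\in\mathbb Z/r$, and prescribe $d_j(0)=\theta_j$. Equivalently,

$$x_j(0)=\sum_{k\ge0}q^k\theta_{j-k}>0.$$

### Step 1. Positivity

Suppose that $x(t)$ is positive and satisfies

$$d_j(t)<\alpha_j\quad(j+t\text{ even}),\qquad d_j(t)>0\quad(j+t\text{ odd}).\tag{7}$$

This holds at $t=0$. Equations (5) and (6) are linear in $y=x(t+1)$:

$$y_j=qy_{j-1}+\bigl(\alpha_j-d_j(t)\bigr)\quad(j+t\text{ even}),\qquad y_j=\frac{qx_{j-1}(t)}{x_j(t)}\cdot qy_{j-1}\quad(j+t\text{ odd}).$$

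By (7), the bracket is positive and the fraction lies in $(0,1)$. Going once around the cycle gives $y_r=\mu y_0+\nu$ with $0<\mu<1$ and $\nu>0$. So there is exactly one periodic solution, namely the one with $y_0=\nu/(1-\mu)$, and it is positive.

The same two formulas show that $y_j>qy_{j-1}$ for $j+t$ even and $y_j<qy_{j-1}$ for $j+t$ odd. In particular, (7) holds at $t+1$. By induction, $x(t)$ exists and is positive for all $t\ge0$, and

$$d_j(t)<0\qquad(t\ge1,\ j+t\text{ even}).\tag{8}$$

By (5) and (8), $x_j(t)>d_j(t)>\alpha_j$ whenever $t\ge2$ and $j+t$ is odd.

### Step 2. Boundedness

Let $X(t)$ and $Y(t)$ be the sums of $x_j(t)$ over the $j\in\mathbb Z/r$ with $j+t$ even and odd, respectively. Put

$$u(t)=\sum_{j+t\text{ odd}}d_j(t)=Y(t)-qX(t),\qquad\alpha=\alpha_1+\dots+\alpha_r.$$

Summing (5) gives

$$u(t+1)\le\alpha+qY(t)-X(t)\le\alpha+qu(t),$$

so $u$ is bounded above for $t\ge0$. For $t\ge1$, summing (8) gives $X<qY$, and hence $(1-q^2)Y<u$. Thus $x(t)$ is bounded for $t\ge0$.

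Equations (5) and (6) are symmetric in $x(t)$ and $x(t+1)$, so reversing time only interchanges the words "even" and "odd". Our initial data satisfy (7) with either choice of parity. Steps 1 and 2 therefore apply to $t\le0$ as well.

For each $\theta$ we now have a solution with bounded positive coefficients such that

$$b_j(n)^2>\alpha_j\quad(n\gg0),\qquad a_j(n)^2>\alpha_j\quad(n\ll0).\tag{9}$$

Each $x_j(t)$ is a positive rational function of $\theta$, regular on the whole box, so $a_j(n)$ and $b_j(n)$ are real-analytic in $\theta$. The solution determines $\theta$, since $\theta_j=d_j(0)$.

## 3. The spectrum

This section applies to any solution with $s<r$ whose coefficients are bounded, positive and satisfy (9). Put

$$c_j=\sum_{k\ge0}q^k\alpha_{j-k},\qquad K_j=qc_{j-1}-L_j.$$

Since $c_j=\alpha_j+qc_{j-1}$, relation (1) becomes

$$K_j=c_j-A_jA_j^*,\qquad K_{j+1}=q(c_j-A_j^*A_j).\tag{10}$$

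### Step 3. The Darboux scheme

This step uses only boundedness. By (1), $A_jA_j^*\ge\alpha_j>0$. Hence

$$U_j=A_j^*(A_jA_j^*)^{-1/2}$$

is an isometry of $\ell^2$ onto $(\ker A_j)^\perp$. Let $P_{j,0}$ be the orthogonal projection onto $\ker A_{j-1}\subset\ell^2$. Its rank is at most one, because $A_{j-1}\psi=0$ is a first-order recurrence. By (10),

$$K_{j+1}=qc_jP_{j+1,0}+qU_jK_jU_j^*.$$

Iterate this identity. The norms $\|K_j\|$ are periodic in $j$, so the remainder after $N$ steps has norm $O(q^N)$. We obtain

$$K_j=\sum_{k\ge0}q^{k+1}c_{j-k-1}P_{j,k},\qquad\text{where }P_{j+1,k+1}=U_jP_{j,k}U_j^*.\tag{11}$$

For fixed $j$ the projections $P_{j,k}$ are mutually orthogonal, because the $U_i$ are isometries and $P_{i+1,0}U_i=0$. On the range of $P_{j,k}$, the operator $L_j$ acts as the scalar

$$qc_{j-1}-q^{k+1}c_{j-k-1}=\sum_{i=1}^kq^i\alpha_{j-i}=\lambda_{j,k}.$$

On an eigenvector of $L_i$, the isometry $U_i$ acts as a positive multiple of $A_i^*$. So the range of $P_{j,k}$ is the line spanned by $\psi_{j,k}$ if $\psi_{j-k,0}\in\ell^2$, and is zero otherwise. The orthogonal complement of all these ranges is $\ker K_j$.

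It remains to prove that $\psi_{j,0}\in\ell^2$ and $\ker K_j=0$ for all $j$.

### Step 4. The ground states

By (11), each $K_j$ is nonnegative and of trace class. Its diagonal entries are therefore nonnegative and summable, and its off-diagonal entries are square summable. By (10),

$$\sum_n\bigl(c_j-a_j(n)^2-b_j(n)^2\bigr)<\infty,\qquad\sum_na_j(n)^2b_j(n)^2<\infty.\tag{12}$$

The second sum and (9) show that $a_j/b_j\to0$ at $+\infty$ and $b_j/a_j\to0$ at $-\infty$. A solution of $A_j\psi=0$ satisfies $\psi(n+1)=-\psi(n)\,a_j(n)/b_j(n)$, so it lies in $\ell^2$ by the ratio test.

They also show that $\sum_{n\ge0}a_j(n)^2<\infty$. The first sum in (12) then gives $\sum_{n\ge0}(c_j-b_j(n)^2)<\infty$. Therefore

$$0<\frac{b_j(n)}{\sqrt{c_j}}<1,\qquad\prod_{n\ge0}\frac{b_j(n)}{\sqrt{c_j}}>0.\tag{13}$$

### Step 5. Completeness

Suppose that $\ker K_j\neq0$. The off-diagonal entries $K_j(n,n\pm1)$ are negative, so

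$$0\le\langle K_j|f|,|f|\rangle\le\langle K_jf,f\rangle.$$

Thus $f\in\ker K_j$ implies $|f|\in\ker K_j$. A nonnegative element of the kernel that vanishes at one site also vanishes at both neighbours, and hence everywhere. So nonzero elements of the kernel have no zeros. It follows that $\ker K_j$ is spanned by a single positive unit vector $f$.

By (10), $c_i^{-1/2}A_i^*$ maps $\ker K_i$ isometrically into $\ker K_{i+1}$, and it preserves positivity. The only positive unit vector in $\ker K_{j+r}$ is $T^{-s}f$. Hence

$$T^{-s}f=\frac{A_{j+r-1}^*}{\sqrt{c_{j+r-1}}}\cdots\frac{A_j^*}{\sqrt{c_j}}\,f.\tag{14}$$

For $v\ge0$ we have $(A_i^*v)(n+1)\ge b_i(n)v(n)$. Evaluating (14) at $n+r$ therefore gives

$$f(n+r-s)\ge f(n)\prod_{i=0}^{r-1}\frac{b_{j+i}(n+i)}{\sqrt{c_{j+i}}}.$$

Apply this at $n=0,\ r-s,\ 2(r-s),\dots$. By (13), $f$ is bounded away from zero along this progression. This contradicts $f\in\ell^2$.

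So $(\psi_{j,k})_{k\ge0}$ is an orthogonal basis. The eigenvalues $\lambda_{j,k}$ increase strictly from $0$, and their limit $qc_{j-1}$ is therefore $\|L_j\|$. This proves Theorem 1(i). ∎

Different $\theta$ even give different chains $(L_j)$. Indeed, the kernel of $L_{j+1}$ determines $a_j/b_j$, and its off-diagonal entries determine $a_jb_j$.

## 4. The case $q>1$

Let $q>1$ and $\alpha_j<0$. Let $\tilde A_j,\tilde L_j$ be the family from part (i) for $\tilde q=1/q$ and $\tilde\alpha_j=-\alpha_{1-j}/q$. Put $(Jf)(n)=f(-n)$ and

$$A_j=J\tilde A_{-j}^*J.$$

Since $JT^{-1}J=T$, these operators have the form $a_j+b_jT$ with positive coefficients, and they satisfy (2). Take relation (1) for $\tilde L_{1-j}$, conjugate it by $J$ and multiply by $q$. The result is

$$qJ\tilde L_{1-j}J=qA_{j-1}^*A_{j-1}+\alpha_j=A_jA_j^*.$$

So (1) holds with $L_j=qJ\tilde L_{1-j}J-\alpha_j$. Part (ii) now follows from part (i) on setting $\psi_{j,k}=J\tilde\psi_{1-j,k}$ and $\lambda_{j,k}=q\tilde\lambda_{1-j,k}-\alpha_j$. ∎

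This completes the proof of Theorem 1.

## 5. Complements: all solutions and other shifts

Theorem 1 concerns a family of solutions. We now determine how much of it holds for every solution, and extend it to other shifts. Again $0<q<1$ and $\alpha_j>0$; the substitution of §4 transfers the results to $q>1$.

**Theorem 2.**

*(a) Let $r=2s$. For every solution of (1), $L_j$ is bounded and $\|L_j\|=qc_{j-1}$. The functions $\psi_{j,k}$ for which $\psi_{j-k,0}\in\ell^2$ form an orthogonal eigenbasis, with eigenvalues $\lambda_{j,k}\in[0,\|L_j\|)$.*

*(b) If $r=2s\ge4$, there is a solution with $\psi_{1,0}\notin\ell^2$. For this solution, $\lambda_{1,0}=0$ is not in the spectrum of $L_1$.*

*(c) Let $0<s<r$ be arbitrary. For each $\theta\in\prod_{j=1}^r(0,\alpha_j)$ there is a bounded solution with $b_j(0)^2-qa_{j-1}(0)^2=\theta_j$ for $1\le j\le r$ that has all the spectral properties in Theorem 1(i).*

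### Proof of (a)

By Step 3, it suffices to prove that the coefficients are bounded and that $\ker K_j=0$. Replacing all coefficients by their absolute values preserves (2)–(4) and conjugates each $L_j$ by a diagonal matrix of signs. So we may assume that the coefficients are positive.

*Boundedness.* Let $(e_t)$ be the standard basis. On finitely supported sequences define symmetric operators $D_j=D_{j+r}$ by

$$D_je_t=\sqrt{x_j(t)}\,e_{t-1}+\sqrt{x_j(t+1)}\,e_{t+1}.$$

Equations (5) and (6) say that $D_j^2=qD_{j-1}^2+\alpha_j$ on the space $F_j=\operatorname{span}\{e_t:j+t\text{ even}\}$, which both sides preserve.

Fix $\tau\in(\sqrt q,1)$ and $R\ge1$ such that $qz^2+\alpha_j\le\max(\tau^2z^2,R^2)$ for all real $z$ and all $j$. Then $(qz^2+\alpha_j)^k\le\tau^{2k}z^{2k}+R^{2k}$. Apply this inequality to a sufficiently large finite truncation of $D_{j-1}$. It gives

$$\|D_j^kv\|\le\tau^k\|D_{j-1}^kv\|+R^k\|v\|\qquad(v\in F_j).\tag{15}$$

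Let $M_k$ be the maximum of $\|D_j^le_t\|$ over all $j$, $t\in\{0,1\}$ and $0\le l\le k$. Write $\{e_0,e_1\}=\{e,e'\}$ with $e\in F_j$. The vector $D_je'\in F_j$ is a linear combination of $D_{j-1}e'$ and $e$. Use (15) for $v=e$, and use it with exponent $k-1$ for $v=D_je'$. With $C$ independent of $k$, we get

$$M_k\le\max\bigl(M_{k-1},\ C\tau^kM_k+CR^k\bigr).$$

Once $C\tau^k\le\frac12$, this implies $M_k\le\max(M_{k-1},2CR^k)$. Hence $M_k=O(R^k)$.

Every $e_t$ is a finite linear combination of the vectors $D_j^le_0$ and $D_j^le_1$. So $\|D_j^ke_t\|=O(R^k)$ for each fixed $t$. Jensen's inequality, again for a finite truncation, gives $\|D_je_t\|^k\le\|D_j^ke_t\|$. Letting $k\to\infty$, we conclude that

$$x_j(t)+x_j(t+1)=\|D_je_t\|^2\le R^2.$$

*Triviality of the kernel.* Now (11) and (12) hold. The entries of $K_j$ and $K_{j+1}$ tend to zero, so

$$x_j(t)+x_j(t+1)\to c_j,\qquad x_j(t)x_j(t+1)\to0.$$

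Thus, for large $t$, exactly one of $x_j(t)$ and $x_j(t+1)$ exceeds $c_j/2$. So one of the sequences $a_j,b_j$, call it $g_j$, tends to $\sqrt{c_j}$ at $+\infty$. As in Step 4, (13) holds with $g_j$ in place of $b_j$. Put $\sigma_j=1$ if $g_j=b_j$ and $\sigma_j=0$ if $g_j=a_j$, and let $p=\sigma_1+\dots+\sigma_r$.

The off-diagonal entries of $L_j$ and $L_{j+1}$ are

$$w_j(n)=b_j(n)a_j(n+1),\qquad w_{j+1}(n)=qa_j(n)b_j(n).\tag{16}$$

Hence $w_{j+1}(n+\sigma_j)/w_j(n)\to q$ as $n\to+\infty$. Over one period this gives

$$w_j(n+p-s)/w_j(n)\to q^r<1.$$

Since $w_j(n)$ is positive and tends to zero, we must have $p>s$.

Now repeat Step 5 with the inequality $(A_i^*v)(n+\sigma_i)\ge g_i(n)v(n)$. It bounds a positive $f\in\ker K_j$ away from zero along $n=0,\ p-s,\ 2(p-s),\dots$, which is impossible. ∎

### Proof of (b) and (c)

We use the Schauder–Tychonoff theorem: a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. For the moment, zero coefficients are allowed.

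*A fixed point.* Let $\mathcal C_j$ be the set of operators $a+bT$ with $a,b\ge0$ and norm at most $\sqrt{c_j}$. It is convex, and it is compact for pointwise convergence of the coefficients. Fix $\theta$ and integers $m_1,\dots,m_r$. Given $A_{j-1}\in\mathcal C_{j-1}$ with $1\le j\le r$, set

$$b_j(m_j)^2=qa_{j-1}(m_j)^2+\theta_j,\qquad a_j(m_j)^2=qb_{j-1}(m_j-1)^2+\alpha_j-\theta_j,$$

and solve (3) and (4) outwards from $m_j$.

This is always possible. If $b_j(n)^2>qa_{j-1}(n)^2$, then (4) gives $a_j(n+1)^2\le qb_{j-1}(n)^2$. Then (3) gives $b_j(n+1)^2\ge qa_{j-1}(n+1)^2+\alpha_j$, and the recursion continues to the right. In the same way, $a_j(n)^2>qb_{j-1}(n-1)^2$ leads to $a_j(n-1)^2\ge qb_{j-1}(n-2)^2+\alpha_j$, and the recursion continues to the left. Consequently,

$$b_j(n)^2\ge\theta_j\quad(n\ge m_j),\qquad a_j(n)^2\ge\alpha_j-\theta_j\quad(n\le m_j).\tag{17}$$

By (1), $\|A_j\|^2\le qc_{j-1}+\alpha_j=c_j$. Each coefficient of $A_j$ depends continuously on finitely many coefficients of $A_{j-1}$. So $A_0\mapsto T^sA_rT^{-s}$ is a continuous self-map of $\mathcal C_0$. A fixed point, extended by (2), gives a bounded nonnegative solution of (2)–(4).

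For (c), take all $m_j=0$ and put $h=r$. For (b), take $m_1=\dots=m_{r-1}=0$, let $m_r\to+\infty$, pass to a pointwise convergent subsequence of solutions, and put $h=r-1$. In the limit, $a_r(n)^2\ge\alpha_r-\theta_r$ for every $n$. In both cases $0<s<h$, and (17) holds with $m_j=0$ for $1\le j\le h$.

*No coefficient vanishes.* Let $Z_j=\{n:w_j(n)=0\}$. For $1\le j\le h$, (16) and (17) show that

$$n\in Z_{j+1}\ \Longrightarrow\ (n<0\text{ and }n\in Z_j)\ \text{ or }\ (n>0\text{ and }n-1\in Z_j).\tag{18}$$

In case (b), $Z_{r+1}=Z_r$ because $a_r$ has no zeros. So in both cases $Z_{h+1}=Z_{r+1}=Z_1+s$.

Let $n\in Z_1$, and apply (18) $h$ times, starting from $n+s\in Z_{h+1}$. Either $n+s$ is a negative element of $Z_1$, or $n+s-h$ is a nonnegative element of $Z_1$. In both cases $Z_1$ contains an element of smaller absolute value than $n$. Hence $Z_1$ is empty. By (18) and periodicity, all $Z_j$ are empty, so all coefficients are positive.

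*Conclusion.* Section 3 uses (9) only to bound $b_j$ away from zero at $+\infty$ and $a_j$ away from zero at $-\infty$. In case (c), (17) supplies these bounds, so §3 applies and proves (c).

In case (b), $a_r$ is bounded away from zero, so $b_r(n)\to0$ by (12). Every nonzero solution of $A_r\psi=0$ therefore grows at $+\infty$. By (2), the same is true for $A_0\psi=0$. Thus $\psi_{1,0}\notin\ell^2$, and by (a) the point $0$ is not in the spectrum of $L_1$. ∎
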